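# Byzantine Secretaries: One Item Is Easy, Matroids Are Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradac et al. [BGSZ20] introduced the Byzantine secretary problem, in which some elements arrive at random times and the others at times chosen by an adversary. They asked whether a constant competitive ratio is possible. The best ratios known to us tend to zero with the number of elements, even for a single item.

We settle the question for a single item and for matroids, with opposite answers. A single item can be selected with constant success probability. For matroids of rank $r$, no algorithm beats $O(1/\log\log r)$, so the recently proved matroid secretary conjecture has no Byzantine analogue. This bound is tight for partition and graphic matroids, and we achieve $\Omega(1/(\log\log r)^2)$ for all matroids. The impossibility result rests on a trade-off resembling one that Bahrani et al. [BBSW21] used against greedy algorithms.

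## 1 Introduction

In the matroid secretary problem [BIKK18], weighted elements arrive in random order, and an algorithm must irrevocably select an independent set of large weight. Singla [Sin26] recently gave a constant-competitive algorithm, and Huang [Hua26] obtained the ratio $1/e$, which is optimal already for a single item [Dyn63].

These results rely on the entire input being randomly ordered. One heavy element placed at the start is enough to defeat Dynkin's algorithm. Bradac et al. [BGSZ20] therefore proposed the *Byzantine* model. An adversary colors each element green or red and fixes the arrival times of the red ones. Each green element then arrives at an independent uniform time in $[0,1]$. The algorithm does not see the colors.

Let $g_1$ and $g_2$ be the heaviest and second-heaviest green elements. No algorithm can compete with $g_1$ [BGSZ20], so the benchmark $V^*$ is the maximum value of an independent set of green elements other than $g_1$.

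**Definition 1 (Utility-Competitive).** An algorithm is *$\alpha$-utility-competitive* if the elements it accepts have expected total value at least $\alpha V^*$ on every instance.

**Definition 2 (Probability-Competitive).** A single-item algorithm is *$\alpha$-probability-competitive* if, on every instance, it accepts an element at least as heavy as $g_2$ with probability at least $\alpha$.

For a single item, the second guarantee implies the first. Bradac et al. ask the first question below. The second is the robust form of the matroid secretary conjecture.

**Question 1.** Is there a constant-competitive Byzantine algorithm for a single item?

**Question 2.** Is there a constant-competitive Byzantine algorithm for every matroid?

### 1.1 A Barrier for Matroids

Our argument resembles the analysis of greedy algorithms by Bahrani, Beyhaghi, Singla and Weinberg [BBSW21]. On their hat graph, a greedy algorithm can acquire a useful edge only while it is unprotected, and during that time fatal edges arrive at a much higher rate. Both probabilities are governed by one quantity, the measure of the unprotected time, and no value of it is good.

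In their setting this trade-off binds only algorithms that obey the greedy rules. We show that a Byzantine adversary can impose a similar one on every algorithm. The adversary sends red decoys that have exactly the conditional distribution of the green element, but arrive at a higher rate.

**Main Result 1 (Informal, see Theorem 4).** *No algorithm is $\omega(1/\log\log r)$-utility-competitive for partition matroids of rank $r$.*

### 1.2 A Single Item

The decoys hide one green element in each part. In the single-item problem the adversary has to hide two, and we show that this cannot be done.

**Main Result 2 (Informal, see Theorem 5).** *There is a constant-probability-competitive algorithm for a single item.*

The algorithm uses only comparisons and arrival times. One of its components comes from the minimax theorem, and we do not claim that it runs in polynomial time.

### 1.3 Algorithms for Matroids

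The same tools estimate $V^*$ to within a factor $r$. This removes all dependence on the number $n$ of elements.

**Main Result 3 (Informal, see Theorem 10).** *The optimal ratio for partition matroids and for graphic matroids is $\Theta(1/\log\log r)$. Every matroid admits the ratio $\Omega(1/(\log\log r)^2)$.*

### 1.4 Related Work and Brief Summary

The table lists the best previous bounds in terms of $n$ that we know. We are not aware of an earlier impossibility result against constant ratios for the benchmark $V^*$.

| Setting | Previous | This paper |
|---|---|---|
| One item, probability | $\Omega(1/\log n)$ [AGMS22] | $\Theta(1)$ |
| One item, utility | $\Omega(1/\log^* n)$ [AGMS22] | $\Theta(1)$ |
| Partition matroids | $\Omega(1/(\log\log n)^2)$ [BGSZ20] | $\Theta(1/\log\log r)$ |
| All matroids | $\Omega(1/\log n)$ [BGSZ20] | $\Omega(1/(\log\log r)^2)$ and $O(1/\log\log r)$ |

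Argue et al. [AGMS22] also treat packing programs and refine the matroid bounds. To our knowledge, all earlier guarantees for general matroids lose a factor at least logarithmic in the rank. Related models of corrupted random order appear in [KM20, GKRS20].

Several ingredients come from earlier work. Bradac et al. already used the minimax theorem in this model. Searching over candidate thresholds appears in [BGSZ20, AGMS22]. Grouping weights into classes and running greedy on a chain of minors follows [Lac14, FSZ18]. The reduction from graphic to partition matroids is due to Korula and Pál [KP09].

## 2 Preliminaries

The algorithm knows a loopless matroid of rank $r$ on $n$ elements. When an element $e$ arrives, the algorithm sees its identity, its arrival time and its value $v(e)\ge0$. Ties in value are broken by a fixed order, and "heavier" refers to the resulting total order. The adversary orders simultaneous red arrivals. We assume there are at least two green elements.

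A partition matroid allows one element from each part. For a set of times $E$, we write $|E|$ for its Lebesgue measure. Logarithms are to base 2.

We use two classical inequalities. Given $c>0$, an *upcrossing* of a sequence $(M_t)$ is a pair of times $t<t'$ with $M_t\le c$ and $M_{t'}\ge2c$.

**Fact A ([Dub62]).** *A nonnegative martingale makes $k$ successive upcrossings with probability at most $2^{-k}$.*

**Fact B ([Rie32]).** *Let $E\subseteq\mathbb R$ be measurable and $\lambda>0$. The set of $\tau$ such that $|E\cap[\tau,\tau+h]|>\lambda h$ for some $h>0$ has measure at most $|E|/\lambda$.*

## 3 A Barrier for Matroids

We first describe a game with one hidden target. We then place an independent copy of the game in each part of a partition matroid.

### 3.1 Hard Instance: The Decoys

Fix an integer $L\ge2$. A *key* is an infinite binary string, and keys are ordered lexicographically. The *target* has a uniformly random key
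$$z=1^{a_1}0\,1^{a_2}0\,1^{a_3}0\cdots$$
and arrives at an independent uniform time $\tau\in[0,1]$. The run lengths $a_i$ are independent, with $\Pr[a_i=k]=2^{-k-1}$ for $k\geq 0$. Write $p_i=1^{a_1}0\cdots1^{a_i}0$, with $p_0$ empty.

Let $t_1<t_2<\cdots$ be the points of an independent Poisson process of rate $L$ on $[0,1]$. At time $t_i$, if $a_i\ge1$, a *decoy* arrives with key
$$p_{i-1}\,1^{a_i-1}\,0\,y_i ,$$
where $y_i$ is a fresh uniform string. Every decoy is smaller than $z$, and it differs from $z$ within the prefix $p_i$. The decoys are independent of $\tau$.

A player sees the keys as they arrive and may accept one.

**Lemma 3 (Exposure Trade-off).** *Every player accepts the target with probability at most $2/L$.*

*Proof.* Fix the player's coins, and run the player on the decoys alone. Let $H_t$ record the points $t_i<t$ together with their $a_i$ and $y_i$. Let $p(t)=p_i$, where $i$ is the number of these points. Given $H_t$, the key $z$ is $p(t)$ followed by a uniform string.

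Define the *exposure* $q_t$ as follows. If the player has accepted a decoy before time $t$, then $q_t=0$. Otherwise $q_t$ is the probability, given $H_t$, that the player would accept an arrival at time $t$ whose key is $p(t)$ followed by a uniform string. Put
$$Y=\mathbb E\int_0^1q_t\,dt .$$
The real run agrees with the decoy-only run until time $\tau$, and $\tau$ is uniform and independent of that run. Hence the target is accepted with probability exactly $Y$.

Now suppose the Poisson process has a point at time $t$, and let $a$ be the next run length. A decoy arrives with probability $\Pr[a\geq1]=1/2$. Conditioned on $a\ge1$, the variable $a-1$ has the original distribution of $a$. So the decoy's key is also $p(t)$ followed by a uniform string.

Decoys are therefore accepted at rate $Lq_t/2$. The expected number accepted in the decoy-only run is $LY/2$, and this is at most $1$. ∎

### 3.2 Main Result: Ruling out all Algorithms

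**Theorem 4.** *Let $L\ge2$ be an integer and $r\ge2L^{2^{4L}}$. On the partition matroid with $r$ parts of size $4L+1$, no algorithm is $\alpha$-utility-competitive for $\alpha>9/L$. In particular, the best ratio for rank $r$ is $O(1/\log\log r)$.*

*Proof.* Let $D=4L$ and $K=2^D$. The *grade* of a key is the integer in $\{0,\dots,K-1\}$ written by its first $D$ bits. A key $x$ has value $v(x)=L^{\mathrm{grade}(x)}$.

We tilt the game by drawing $z$ with density proportional to $1/v(z)$, leaving everything else unchanged. Let $\mu\ge1$ be the mean of $v(z)$ in the tilted game. For every event $A$,
$$\mathbb E_{\rm tilted}\big[v(z)\mathbf 1_A\big]=\mu\Pr\nolimits_{\rm original}[A].\tag{1}$$

Each part receives an independent tilted game. Its target is green, and its first $D$ decoys are red. Any unused elements of the part are red, have value $0$ and arrive at time $1$. Identities within the part are assigned uniformly at random. The green times are independent of all other choices, so this is a distribution over legal instances.

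Consider one part. Let $F$ be the event that the final prefix $p(1)$ is longer than $D$. In the original game, its length is a sum of $\mathrm{Poisson}(L)$ many independent copies of $a_1+1$. This sum has mean $2L$ and variance $6L$, so Chebyshev's inequality gives $\Pr[F]\le3/(2L)$.

Outside $F$ there are at most $D$ decoys, and each has value at most $v(z)/L$. Even on $F$, no decoy has value above $v(z)$.

Treat the other parts and the identities as internal coins. The algorithm then defines a player for the game of Section 3.1, who ignores all arrivals after the first $D+1$. Outside $F$, the player and the algorithm make the same decisions before time $1$. The value collected in this part is thus at most
$$v(z)\big(\mathbf 1[\text{the player accepts the target}]+\mathbf 1_F+1/L\big).$$
By (1) and Lemma 3, its expectation is at most $4.5\mu/L$. The algorithm's expected total value is at most $4.5\,r\mu/L$.

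The benchmark is the sum of the target values minus the largest one. Hence $\mathbb E[V^*]\ge r\mu-L^K\ge r\mu/2$. An $\alpha$-utility-competitive algorithm must therefore have $\alpha\le9/L$.

Finally, the largest admissible $L$ is $(1/4-o(1))\log\log r$. ∎

Partition matroids are graphic, with each part a class of parallel edges. So the theorem also applies to graphic matroids.

## 4 A Single Item

**Theorem 5.** *There is a $10^{-6}$-probability-competitive algorithm for a single item.*

We first give the intuition. Call an element *high* if it is heavier than $g_2$. If we can identify $g_2$, then we use it as a threshold and wait for $g_1$. If we can recognize a high element as it arrives, then we accept it.

Suppose a Bayesian observer never recognizes a high arrival. Take a high element $x$ that has already arrived. Whenever a heavier element arrives, the observer must believe that $x$ is probably not high. At most other times this belief is corrected. Beliefs are martingales and cannot oscillate for long, so high elements soon stop being exceeded. The element $g_2$, however, is exceeded by every high element. We can therefore find it as the heaviest element that keeps being exceeded.

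The rest of the section makes this precise.

### 4.1 The Tournament

For $j\ge0$, put
$$k_j=j+17,\qquad P_j=4k_j+1,\qquad B_j=24P_j,\qquad s_j=s_{j-1}/B_j,$$
starting from $s_{-1}=1/3$. A *tick of level $j$* is an interval $[is_j,(i+1)s_j)$ with $i$ an integer. It has $B_{j+1}$ *children* of level $j+1$. Let $d\ge1$ be the least integer with $ns_d\le1/12$.

The *window* of a level-$j$ tick $Q\subseteq[0,1/3)$ consists of the $B_j$ level-$j$ ticks that follow $Q$. It has length $s_{j-1}$ and lies in $[0,2/3)$.

**Algorithm 1 (Tournament).** Accept nothing. Ticks of level $d$ have no winners. For each tick $Q\subseteq[0,1/3)$ of level $j<d$:

1. The *list* of $Q$ holds the heaviest element of each child and the winner of each child, where these exist.
2. An element *passes* at $Q$ if a heavier element arrives in at least $P_j$ ticks of the window of $Q$.
3. The *winner* of $Q$ is the heaviest element on its list that passes, if there is one.

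The *finalists* are the heaviest elements and the winners of the level-0 ticks in $[0,1/3)$.

The list of $Q$ has $2B_{j+1}$ positions, some possibly empty. By induction on the level, it is determined by the end of the first tick of the window of $Q$. The finalists occupy $2B_0=3312$ positions and are known at time $2/3$.

A set of elements is *up-closed* if it contains every element heavier than one of its members.

**Observation 6.** *Let $U$ be up-closed. The arrivals of $U$ alone determine which list positions, winners and finalist positions hold elements of $U$, and which elements they hold.*

This follows by induction from level $d$ to level $0$, because an element's fate depends only on heavier elements.

For later use, we now allow the *high* elements to be any up-closed set. A *scenario* describes at most $n$ arrivals in $[0,2/3)$. It records their order of arrival, their order by weight, their level-$d$ ticks, and which of them are high. There are finitely many scenarios.

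Call a scenario *loud* if the ticks with a high winner cover at least a quarter of $[0,1/3)$, and *quiet* otherwise. By Observation 6, this depends only on the high elements. For $\tau\in[0,1/3)$, write $Q_0\supseteq\dots\supseteq Q_d$ for the ticks that contain $\tau$.

### 4.2 Quiet Scenarios

A tick is *occupied* if a high element arrives in it. A tick $Q\subseteq[0,1/3)$ of level $j<d$ is *lonely* if it is occupied but fewer than $P_j$ ticks of its window are. The next lemma is a covering argument, proved in Appendix A.1.

**Lemma 7.** *The union of all lonely ticks has measure at most $1/12$.*

**Lemma 8.** *Insert a non-high element $g$ into a quiet scenario at a uniform time $\tau\in[0,1/3)$. With probability at least $1/4$, some finalist is not high and is at least as heavy as $g$.*

*Proof.* Each of the following events has probability at most $1/4$:

- Some $Q_j$ has a high winner. Inserting $g$ does not change the high winners, and the scenario is quiet.
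- Some $Q_j$ is lonely. This is Lemma 7.
- $Q_d$ is occupied. This has probability at most $3ns_d$.

Suppose none of them occurs. Call an element *medium* if it is not high and is at least as heavy as $g$. Let $j$ be the least level for which $Q_j$ is unoccupied. The heaviest element of $Q_j$ is medium. If $j=0$, it is a finalist. Otherwise it is on the list of $Q_{j-1}$.

For $i<j$, the tick $Q_i$ is occupied and not lonely, so every non-high element passes at $Q_i$. If the list of $Q_i$ contains a medium element, then $Q_i$ has a winner at least as heavy as that element. This winner is not high, so it is medium. By induction, the winner of $Q_0$ is medium. ∎

### 4.3 Loud Scenarios

A *rule* observes the arrivals in $[0,2/3)$ through comparisons and level-$d$ ticks, and accepts at most one of them.

**Lemma 9.** *There is a randomized rule that accepts a high element with probability at least $1/14400$ in every loud scenario.*

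*Proof.* There are finitely many scenarios and finitely many deterministic rules. By the minimax theorem, it suffices to find a good rule for each distribution over loud scenarios. Fix such a distribution, and put $c=1/4800$.

Reveal the observations in steps, where a step is either an arrival or the start of a level-$d$ tick. For an element $x$ that has arrived, let $M_t(x)$ be the conditional probability that $x$ is high after step $t$. Since the high set is up-closed, $M_t(x)\le M_t(y)$ whenever $y$ is heavier than $x$.

The rule accepts the first element $y$ with $M_t(y)\ge c$ at its own arrival step. Let $S$ be the event that such an element exists. The rule succeeds with probability at least $c\Pr[S]$, so it suffices to prove $\Pr[S]\ge1/3$.

For the analysis, draw an independent uniform $\tau\in[0,1/3)$. We define two unlikely events.

*The time $\tau$ is shadowed.* Call a level-$d$ tick in $[0,2/3)$ *bad* if, at its start, some high element $x$ that has already arrived has $M_t(x)<2c$. If any element with $M_t(x)<2c$ is high, then so is the heaviest such element. The observations determine that element, and it is high with conditional probability below $2c$. So each tick is bad with probability at most $2c$, and the union $E$ of the bad ticks satisfies $\mathbb E|E|\le4c/3$.

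Say that $\tau$ is *shadowed* if $|E\cap[\tau,\tau+h]|>h/100$ for some $h>0$. By Fact B,
$$\Pr[\tau\text{ is shadowed}]\le3\cdot100\cdot\frac{4c}3=\frac1{12}.$$

*A list element oscillates.* Fix $\tau$, a level $j<d$ and a position on the list of $Q_j$. The element $x$ in this position is known when the second tick of the window of $Q_j$ starts. From then on, $M_t(x)$ is a nonnegative martingale. Say that $x$ *oscillates* if this martingale makes $k_j$ successive upcrossings. By Fact A, the probability that some element on one of these lists oscillates is at most
$$\sum_{j\ge0}2B_{j+1}2^{-k_j}=48\cdot2^{-17}\sum_{j\ge0}(4j+73)2^{-j}=\frac{48\cdot154}{2^{17}}<\frac1{12}.$$

Now suppose that $S$ fails, that $\tau$ is not shadowed, and that some $Q_j$ has a high winner $x$. We show that $x$ oscillates.

Since $x$ passes, a heavier element arrives in at least $4k_j$ ticks of the window other than the first. Call the earliest of these ticks $A_1,\dots,A_{4k_j}$, in order of time. In each of them some $y$ heavier than $x$ arrives. Since $S$ fails, $M_t(x)\le M_t(y)<c$ at that step.

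The window ends at most $(B_j+1)s_j\le100k_js_j$ after $\tau$. Since $\tau$ is not shadowed, at most $k_j$ ticks of the window are contained in $E$. So at least $k_j$ of the $2k_j$ ticks $A_2,A_4,\dots,A_{4k_j}$ contain a level-$d$ tick that is not bad. At the start of such a tick, $M_t(x)\ge2c$, because $x$ is high.

Each such $A_{2i}$ gives an upcrossing that begins in $A_{2i-1}$ and ends in $A_{2i}$. These upcrossings are successive, so $x$ oscillates.

In every loud scenario, some $Q_j$ has a high winner with probability at least $1/4$ over $\tau$. Therefore
$$\frac14\Pr[S\text{ fails}]\le\frac1{12}+\frac1{12},$$
which gives $\Pr[S]\ge1/3$. ∎

### 4.4 Proof of Theorem 5

**Algorithm 2 (Single Item).** Do one of the following, each with probability $1/2$.

1. Run the rule of Lemma 9.
2. Run the tournament and choose a uniformly random finalist position. If it holds an element, accept the first heavier element that arrives in $[2/3,1]$.

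Let the high elements be those heavier than $g_2$. With probability $1/3$, the element $g_1$ arrives in $[2/3,1]$. Condition on this event. All high arrivals before time $2/3$ are then red, so the instance alone determines whether the scenario is loud or quiet.

If it is loud, the first option accepts a high element with probability at least $1/14400$. The overall success probability is at least $\frac13\cdot\frac12\cdot\frac1{14400}>10^{-6}$.

If it is quiet, then with probability $1/3$ the element $g_2$ arrives in $[0,1/3)$, at a uniform time. Lemma 8 then makes $g_2$ a finalist with probability at least $1/4$. If the second option chooses $g_2$, it accepts a heavier element, since $g_1$ is still to come. The overall success probability is at least
$$\frac13\cdot\frac12\cdot\frac13\cdot\frac14\cdot\frac1{3312}>10^{-6}.\qquad∎$$

## 5 Algorithms for Matroids

**Theorem 10.** *Every matroid of rank $r$ admits an $\Omega(1/(\log\log4r)^2)$-utility-competitive algorithm. Partition matroids and graphic matroids admit an $\Omega(1/\log\log4r)$-utility-competitive algorithm.*

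We first suppose that an estimate of the scale of the values is given. Section 5.2 shows how to obtain it.

### 5.1 Searching with an Estimate

Fix the arrival times of $g_1$ and $g_2$. Assume that $v(g_2)<V^*/2$, and that we are given a fixed number $\hat v\in[v(g_2),V^*]$. The algorithms of this subsection look only at arrivals in $[2/3,1]$.

Let $K=2^\ell$ be the least power of two exceeding $\log(4r)$, so $\ell\le1+\log\log4r$. Ignore all elements of value below $\hat v/(4r)$. Give every other element a *class* and a rounded weight:
$$\mathrm{cl}(e)=\min\Big\{K-1,\Big\lfloor\log\frac{4r\,v(e)}{\hat v}\Big\rfloor\Big\},\qquad w(e)=\frac{2^{\mathrm{cl}(e)}\,\hat v}{4r}\le v(e).$$

Take a set that attains $V^*$, and remove $g_2$ and the ignored elements. Call the result $O$. The ignored elements of this set have total value at most $V^*/4$. Each $u\in O$ has $v(u)\le\hat v$, and hence $w(u)\ge v(u)/2$. It follows that
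$$w(O)\ge V^*/8.\tag{2}$$

**Lemma 11.** *For every matroid, some algorithm obtains expected value at least $w(O)/(3(\ell+1)^2)$.*

*Proof.* Split $[2/3,1]$ into $T=\ell+1$ equal *slots*, numbered $0,\dots,\ell$. Consider the complete binary search tree on the classes. A node $\nu$ is an interval $[a,b)$ of classes, and the root is $[0,K)$. An internal node has threshold $\theta_\nu=(a+b)/2$, lower child $[a,\theta_\nu)$ and upper child $[\theta_\nu,b)$. A leaf has $\theta_\nu=a$.

Each node has a contracted set $C_\nu$ and a collected set $X_\nu$. At the root, $C_\nu=\emptyset$. The upper child of $\nu$ has contracted set $C_\nu$, and the lower child has contracted set $C_\nu\cup X_\nu$.

The sets $X_\nu$ at depth $i$ start empty and are built during slot $i$. An element $e$ arriving in that slot is routed from the root to depth $i$. At a node $\nu$, it moves to the upper child if $e\in\mathrm{span}(C_\nu\cup X_\nu)$, and to the lower child otherwise. At its final node $\nu$, it is added to $X_\nu$ if $\mathrm{cl}(e)\ge\theta_\nu$ and $e\notin\mathrm{span}(C_\nu\cup X_\nu)$.

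The algorithm chooses one slot uniformly in advance and accepts the elements collected in it.

*Feasibility.* Let $\nu'$ and $\nu$ have the same depth, with $\nu'$ covering higher classes, and let $\rho$ be their last common ancestor. The elements of $X_{\nu'}$ moved to the upper child at $\rho$, so
$$X_{\nu'}\subseteq\mathrm{span}(C_\rho\cup X_\rho)\subseteq\mathrm{span}(C_\nu).$$
Also, $X_\nu$ is independent after contracting $C_\nu$. Adding the sets of one depth from the highest classes to the lowest therefore preserves independence.

*Value.* Let $Z$ be the set of elements collected in all slots, and let $Z_{\ge k}$ be its elements of class at least $k$. We claim that every $u\in O$ satisfies
$$\Pr\big[u\in\mathrm{span}(Z_{\ge\mathrm{cl}(u)})\big]\ge\frac1{3T}.\tag{3}$$

Fix all other arrival times and consider the run without $u$. By induction, every element of $C_\nu$ at a node $\nu=[a,b)$ has class at least $b$. Route $u$ down the tree for as long as the current node contains $\mathrm{cl}(u)$. Let $\nu$ be the last such node. There are two cases.

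- **$u\notin\mathrm{span}(C_\nu\cup X_\nu)$.** Then $\mathrm{cl}(u)\ge\theta_\nu$, since otherwise the lower child would contain $\mathrm{cl}(u)$. With probability $1/(3T)$, the element $u$ arrives in the slot of $\nu$. Everything before its arrival is then unchanged, so $u$ is collected.
- **$u\in\mathrm{span}(C_\nu\cup X_\nu)$.** Then $\mathrm{cl}(u)\le\theta_\nu$, since otherwise the upper child would contain $\mathrm{cl}(u)$. So every element of $C_\nu\cup X_\nu$ has class at least $\mathrm{cl}(u)$. With probability $2/3$, the element $u$ arrives before slot $0$ and the whole run is unchanged.

This proves (3).

Since $O$ is independent, at most $|Z_{\ge k}|$ of its elements lie in $\mathrm{span}(Z_{\ge k})$, for every $k$. Sum over $k$, weighting each term by the increment of $w$ at class $k$. This shows that $w(Z)$ is at least the total weight of the $u\in O$ for which the event in (3) holds. Hence $\mathbb E[w(Z)]\ge w(O)/(3T)$. The algorithm accepts a $1/T$ share of this in expectation. ∎

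In a partition matroid, each part can run its own search and recover from wrong turns. This saves a factor of $\ell$. The proof is in Appendix A.2.

**Lemma 12.** *For a partition matroid, some algorithm obtains expected value at least $w(O)/(75\ell)$.*

### 5.2 Proof of Theorem 10

Do one of the following, each with probability $1/3$.

1. Run Algorithm 2.
2. Run the rule of Lemma 9.
3. Run the tournament and choose a uniformly random finalist position. If it holds an element of positive value $\hat v$, run the algorithm of Lemma 11, or that of Lemma 12 for a partition matroid.

If $v(g_2)\ge V^*/2$, the first option obtains $\Omega(V^*)$. Otherwise, let the high elements be those of value greater than $V^*$, and condition on $g_1$ arriving in $[2/3,1]$. As before, the instance determines whether the scenario is loud or quiet. If it is loud, the second option obtains $\Omega(V^*)$.

If it is quiet, apply Lemma 8 with $g=g_2$. With constant probability, the third option chooses a finalist with $\hat v\in[v(g_2),V^*]$ that is at least as heavy as $g_2$.

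Now apply Observation 6 to the elements at least as heavy as $g_2$. It shows that this event, and the value of $\hat v$ on it, depend only on the times of $g_1$ and $g_2$ and on the chosen position. After conditioning on these, the other green times are still independent and uniform. Lemmas 11 and 12, together with (2), give the bounds for general and partition matroids.

For a graphic matroid, we use the partition of [KP09]. Order the vertices at random, and put each edge in the part of its earlier endpoint. The earliest vertex of a cycle owns two of the cycle's edges. So every independent set of this partition matroid is a forest, and its rank is at most $r$.

Root a forest that attains $V^*$. Each of its edges is assigned to its child endpoint with probability $1/2$, and distinct edges have distinct child endpoints. The benchmark of the partition matroid is therefore at least $V^*/2$ in expectation. Running the algorithm for partition matroids completes the proof. ∎

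## 6 Conclusion

In random order, matroids are no harder than a single item. With Byzantine arrivals the two problems separate. A single item admits a constant ratio, while the exposure trade-off forces a loss of $\log\log r$ already on partition matroids.

Two questions remain. First, our bounds for general matroids differ by a factor of $\log\log r$. The hard instance uses only parallel elements, and a structure such as the hat of [BBSW21] might force a larger loss. Second, the rule of Lemma 9 is the solution of a finite but very large zero-sum game, and we have not optimized its constant. Is there an efficient single-item algorithm with a good constant?

## A Missing Proofs

### A.1 Proof of Lemma 7

For a lonely tick $Q$, let $W(Q)$ be the union of $Q$ and its window. Process the lonely ticks in order of increasing level. Select $Q$ if $W(Q)$ is disjoint from the sets $W(\cdot)$ of all ticks selected so far.

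For every lonely tick $Q'$, of level $j'$, there is then a selected tick $Q$ of level $j\le j'$ such that $W(Q')$ meets $W(Q)$. Assign $Q'$ to one such $Q$.

Fix a selected tick $Q$ of level $j$. A tick $Q'$ assigned to it either lies inside $W(Q)$, or is among the $B_{j'}$ ticks of level $j'$ immediately before $W(Q)$. We bound the measure in three cases.

- **$Q'$ lies inside $W(Q)$.** Then it lies in an occupied level-$j$ tick of $W(Q)$. Since $Q$ is lonely, there are at most $P_j$ of these, and they cover at most $P_js_j$.
- **$Q'$ lies before $W(Q)$ and $j'=j$.** The earliest such tick is lonely, and its window contains all the others, which are occupied. So these ticks cover at most $P_js_j$.
- **$Q'$ lies before $W(Q)$ and $j'>j$.** Since $B_{j'}s_{j'}=s_{j'-1}\le s_j$, all these ticks lie in the interval of length $s_j$ just before $W(Q)$.

The ticks assigned to $Q$ therefore cover at most
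$$(2P_j+1)s_j\le3P_js_j=B_js_j/8\le|W(Q)|/8 .$$
The selected sets $W(Q)$ are disjoint subsets of $[0,2/3)$. The total measure is at most $\frac18\cdot\frac23=\frac1{12}$. ∎

### A.2 Proof of Lemma 12

Split $[2/3,1]$ into $T=5\ell$ equal slots. In each part, keep a score for each of the $K$ classes, initially $1$.

Before slot $t$, let $\theta_t$ be a weighted median of the scores, chosen deterministically. Thus the classes at most $\theta_t$ carry at least half the total score, and so do the classes at least $\theta_t$. Let $m_t$ be the highest class that arrives in this part during slot $t$, or $-1$ if there is none.

- If $m_t\ge\theta_t$, the slot *serves* the classes at most $\theta_t$.
- If $m_t<\theta_t$, the slot *serves* the classes at least $\theta_t$.

After the slot, halve the score of every served class.

The algorithm chooses a slot $t$ uniformly in advance. In each part, it accepts the first element of slot $t$ whose class is at least that part's threshold $\theta_t$.

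Each slot multiplies the total score by at most $3/4$. A class that is served $\sigma$ times therefore satisfies $2^{-\sigma}\le K(3/4)^T$. This gives
$$\sigma\ge T\log(4/3)-\ell\ge T/5 .$$

Fix $u\in O$ and all other arrival times, and consider the run without $u$ in the part of $u$. At least $T/5$ slots serve $\mathrm{cl}(u)$. Suppose that $u$ arrives in one of these slots $t$, and that the algorithm chose this slot. The threshold $\theta_t$ is unchanged by the arrival of $u$. There are two cases.

- If $m_t\ge\theta_t\ge\mathrm{cl}(u)$, the algorithm accepts an element of class at least $\mathrm{cl}(u)$.
- If $m_t<\theta_t\le\mathrm{cl}(u)$, the algorithm accepts $u$ itself.

So this part yields value at least $w(u)$ with probability at least
$$\frac T5\cdot\frac1{3T}\cdot\frac1T=\frac1{75\ell}.$$
The elements of $O$ lie in distinct parts, and summing over them proves the lemma. ∎
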